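# A short proof of large time existence for thin vibrating rods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abels and Ameismeier proved that the equations of nonlinear elastodynamics in a sufficiently thin periodic rod have strong solutions on any prescribed time interval, with bounds uniform in the thickness. We give a short proof that uses only classical linear theory and the fixed point theorems of Schauder and Banach. A change of variables makes the nonlinearity smooth uniformly in the thickness. The solution is then constructed directly on the whole time interval. No nonlinear local existence theorem, continuation argument or higher order energy estimate is needed.

## 1. The theorem

Let $S\subset\mathbb R^2$ be a smooth bounded domain with $\int_Sx_2=\int_Sx_3=0$. Let $\Omega=(\mathbb R/L\mathbb Z)\times S$, so that all functions are $L$-periodic in $x_1$. Write $x'=(x_2,x_3)$, $z=(t,x_1)$ and
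$$\nabla_h=(\partial_1,h^{-1}\partial_2,h^{-1}\partial_3),\qquad \varepsilon_h(u)=\operatorname{sym}\nabla_hu,\qquad x^\perp=(0,-x_3,x_2)^T=Jx .$$
The last identity defines the skew matrix $J$. The product and norm of $L^2(\Omega)$ are $(\cdot,\cdot)$ and $\|\cdot\|$, and the norm of $H^k(\Omega)$ is $\|\cdot\|_k$. We abbreviate $C^j([0,T];H^k(\Omega))$ to $C^jH^k$, and similarly for other spaces.

The stored energy $W$ is smooth near $I$, is frame indifferent, vanishes on $SO(3)$, and satisfies $W\ge c_0\operatorname{dist}^2(\cdot,SO(3))$ with $c_0>0$. With $\tilde W(G)=W(I+G)$, the problem is
$$
\begin{gathered}
u_{tt}-h^{-2}\operatorname{div}_hD\tilde W(\nabla_hu)=h^{1+\theta}f\quad\text{in }\Omega,\\
D\tilde W(\nabla_hu)\nu=0\ \text{ on }\partial\Omega,\qquad (u,u_t)|_{t=0}=(u_0,u_1).
\end{gathered}\tag{1}
$$
The data may depend on $h$. For $k=0,1,2$ put $u_{k+2}=h^{1+\theta}\partial_t^kf(0)+h^{-2}\operatorname{div}_h\sigma_k$, where
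$$
\begin{gathered}
\sigma_0=D\tilde W(\nabla_hu_0),\qquad \sigma_1=D^2\tilde W(\nabla_hu_0)\nabla_hu_1,\\
\sigma_2=D^2\tilde W(\nabla_hu_0)\nabla_hu_2+D^3\tilde W(\nabla_hu_0)[\nabla_hu_1,\nabla_hu_1].
\end{gathered}
$$

**Theorem.** *Let $\theta>2/3$ and $T,M\in(0,\infty)$. There are $C=C(W,\Omega,T,M)$ and $h_0=h_0(W,\Omega,T,M,\min\{\theta,1\})\in(0,1]$ with the following property. Let $0<h\le h_0$, $u_0\in H^4$, $u_1\in H^3$ and $f\in W^{3,1}L^2\cap W^{1,1}H^2$. Suppose that $\sigma_k\nu=0$ on $\partial\Omega$ for $k=0,1,2$, and that*
$$\sum_{k=0,1}\Big(\|\tfrac1h\varepsilon_h(u_k)\|_2+\tfrac1h|(u_k,x^\perp)|\Big)+\sum_{k=2,3}\|\tfrac1h\varepsilon_h(u_k)\|+\|u_4\|\le Mh^{1+\theta},\tag{2}$$
$$\|f\|_{W^{3,1}L^2}+\max_{|\alpha|\le1}\|\partial_z^\alpha f\|_{L^\infty H^1}+\tfrac1h\|(f,x^\perp)\|_{C^2[0,T]}\le M.\tag{3}$$
*Then (1) has a unique solution $u\in\bigcap_{k=0}^4C^kH^{4-k}$. For $t\in[0,T]$, $2\le j\le4$, $|\alpha|\le1$, $|\beta|\le2$ and $|\gamma|\le1$ it satisfies*
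$$\|\partial_t^ju\|+\|\partial_{t,x}^\beta\partial_z^\alpha\tfrac1h\varepsilon_h(u)\|+\|\partial_{t,x}^\gamma\partial_z^\alpha\nabla_h^2u\|\le Ch^{1+\theta},\tag{4}$$
$$\tfrac1h|(\partial_z^{\alpha+\beta}u,x^\perp)|\le C(h^{1+\theta}+h^{2\theta}).\tag{5}$$

### Previous results

For $\theta\ge1$ this is the main theorem of Abels and Ameismeier [1, Theorem 3.1]; see also [4]. Indeed, after multiplying $M$ by a constant, (2) and (3) are among their hypotheses (3.5)–(3.9). Since $h^{2\theta}\le h^{1+\theta}$, the bounds (4) and (5) are their conclusion (3.10).

Their proof adapts that of Abels, Mora and Müller for plates [3] and relies on Koch's local theory [7]. I know of no other proof. The theorem is used in [2] to justify the linear beam equation. The recent work [5] treats the limit in the von Kármán regime $\theta=0$, but assumes that solutions exist.

### What is new

The contribution is the proof. The range $2/3<\theta<1$ and the shorter list of hypotheses are by-products.

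| Task | In [1] | Here |
|---|---|---|
| Nonlinear terms | Multilinear estimates weighted by powers of $h$ (2.4, 2.5, 3.4) | One identity removes the weights (Lemma 1) |
| Korn's inequality | A lemma from [4] and a compactness argument (2.6, 2.7) | Direct from Nečas' inequality (Lemma 2) |
| Elliptic estimates | Variable coefficients and an auxiliary system on cross sections (3.5–3.7) | Constant coefficients and a stretching of $x_1$ (Lemma 3) |
| Energy estimates | Three orders (3.8, 3.9, 3.11) | The basic one (Lemma 4) |
| Existence | Koch's theorem, a blow-up criterion and continuation | A fixed point on all of $[0,T]$ |

Several ideas are borrowed. The weighting of symmetric against skew parts and the use of the polar decomposition come from [3]. Controlling the axial rotation by angular momentum comes from [1]. Deriving Korn's inequality from a negative norm estimate is the method of [6]. Coupling a time-differentiated wave equation to an elliptic equation, to avoid a loss of derivatives, is a device from the local theory; compare [11].

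### Tools

Besides textbook functional analysis and Sobolev embeddings, we use three classical linear results. None of them involves a thin domain. Put $\mathbb C=D^2W(I)$. The assumptions on $W$ give $\mathbb CZ=\mathbb C\operatorname{sym}Z$, a symmetric matrix, and $\mathbb CZ:Z\ge 2c_0|\operatorname{sym}Z|^2$.

**(A) Nečas' and Korn's inequalities** [10, 6]. On a bounded Lipschitz domain, $\|p-\bar p\|_{L^2}\le C\|\nabla p\|_{H^{-1}}$ for $p\in L^2$, where $\bar p$ is the mean. The $H^1$-distance of a vector field $U$ from the infinitesimal rigid motions is at most $C\|\operatorname{sym}\nabla U\|_{L^2}$.

**(B) Local elliptic regularity** [9, Theorem 4.18]. Let $\Pi=(0,1)\times S$, $\Pi^*=(-1,2)\times S$ and $l\ge1$. Suppose that $U\in H^1(\Pi^*)$ weakly solves $-\operatorname{div}(\mathbb C\nabla U+G)=g$, with $(\mathbb C\nabla U+G)\nu=0$ on $(-1,2)\times\partial S$. Then
$$\|U\|_{H^{l+1}(\Pi)}\le C\big(\|U\|_{H^1(\Pi^*)}+\|G\|_{H^l(\Pi^*)}+\|g\|_{H^{l-1}(\Pi^*)}\big).$$

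**(C) The abstract wave equation** [8, Chapter 3, §8]. Let $V\subset H\subset V'$ be a Gelfand triple of separable Hilbert spaces. Let $a(t;\cdot,\cdot)$ be bounded, symmetric, uniformly coercive forms on $V$, of class $C^1$ in $t$. For $g\in L^2H$ and initial data in $V\times H$, the equation $q_{tt}+a(t;q,\cdot)=g$ has a unique solution in $L^2V\cap W^{1,2}H$. It lies in $C^0V\cap C^1H$, and $\mathcal E=\|q_t\|_H^2+a(t;q,q)$ satisfies
$$\mathcal E(t)=\mathcal E(0)+\int_0^t\big(a_t(s;q,q)+2(g,q_t)_H\big)\,ds .$$

From now on $\lesssim$ means $\le$ up to a constant depending only on $W,\Omega,T,M$.

## 2. A change of variables

Let $\Lambda Z=h\operatorname{sym}Z+\operatorname{skew}Z$, and define
$$\mathcal Dv=\Lambda^{-1}\nabla_hv=\tfrac1h\varepsilon_h(v)+\operatorname{skew}\nabla_hv,\qquad W_h(Z)=h^{-4}\tilde W(h\Lambda Z).$$

**Lemma 1.** *We have $DW_h(Z)=\mathbb CZ+N(Z)$, where $N(0)=0$, $N'(0)=0$, and $N'(Z)$ is a symmetric operator. On a fixed ball $|Z|\le r_0$, each derivative of $N=N_h$ is bounded uniformly in $h\in(0,1]$.*

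*Proof.* The function $E\mapsto W(\sqrt{I+2E})$ is smooth on small symmetric matrices and vanishes to second order at $0$. Hence it equals $Q(E)[E,E]$ for a smooth family $Q$ of bilinear forms. By the polar decomposition and frame indifference, $\tilde W(G)$ is its value at $\operatorname{sym}G+\frac12G^TG$. Taking $G=h\Lambda Z$ gives
$$W_h(Z)=Q(h^2E)[E,E],\qquad E=\operatorname{sym}Z+\tfrac12(\Lambda Z)^T\Lambda Z.$$
The right side is smooth in $(h,Z)\in[0,1]\times\{|Z|\le r_0\}$. Its second order Taylor polynomial in $Z$ is $Q(0)[\operatorname{sym}Z,\operatorname{sym}Z]$. This does not depend on $h$, and it equals $\frac12\mathbb CZ:Z$ because $W_1=\tilde W$. ∎

Set
$$\eta=h^\theta,\qquad v=u/h,\qquad v_k=u_k/h,\qquad F=\eta f .$$
By Green's formula, the equation and the boundary condition in (1) are equivalent to
$$(\mathbb C\mathcal Dv+N(\mathcal Dv),\mathcal D\phi)=(F-v_{tt},\phi)\qquad\text{for all }\phi\in H^1.\tag{6}$$
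This is a problem with a uniformly smooth nonlinearity and data of size $\eta$.

We need one more consequence of frame indifference. Differentiating $W(e^{sJ}(I+G))$ at $s=0$ gives $D\tilde W(G):J(I+G)=0$. For $G=h\nabla_hv$ we have $J(I+G)=h\nabla_h(x^\perp+Jv)$. Therefore, wherever $|\mathcal Dv|\le r_0$,
$$\big(\mathbb C\mathcal Dv+N(\mathcal Dv)\big):\mathcal D(x^\perp+Jv)=0.\tag{7}$$

## 3. Three linear lemmas

Let $H\subset L^2(\Omega;\mathbb R^3)$ be the orthogonal complement of the constants and $x^\perp$. Let $P$ be the orthogonal projection onto $H$, and let $V=H\cap H^1$. Put $m(v)=(v,x^\perp)/(h\|x^\perp\|^2)$. Since $\nabla_h(hx^\perp)=J$,
$$v=\bar v+h\,m(v)\,x^\perp+Pv,\qquad \mathcal Dv=\mathcal DPv+m(v)J.$$
Poincaré's inequality gives $\|w\|_{k+1}\lesssim\|\mathcal Dw\|_k$ for $w\in V$.

**Lemma 2.** *Let $v\in H^1$ and $e=\operatorname{sym}\mathcal Dv$. Then $\|\mathcal Dv\|\lesssim\|e\|+|m(v)|$. If $v\in H^2$, then also $|\nabla_h^2v|+|\nabla\mathcal Dv|\lesssim|\nabla e|$ pointwise.*

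*Proof.* Let $d_j$ be the components of $\nabla_h$. In the sense of distributions,
$$d_jd_kv_i=hd_je_{ik}+hd_ke_{ij}-hd_ie_{jk}.$$
Each $hd_j$ is $\partial_j$ or $h\partial_j$, and each $\partial_j$ is $d_j$ or $hd_j$. This proves the pointwise bound. It also shows that $\|\nabla\nabla_hv\|_{H^{-1}}\lesssim\|e\|$ on the fixed domain $(0,L)\times S$.

By (A), $\|\nabla_hv-A\|\lesssim\|e\|$, where $A$ is the mean of $\nabla_hv$. The first column of $A$ vanishes by periodicity, and $|\operatorname{sym}A|\lesssim\|e\|$. Hence $|A-aJ|\lesssim\|e\|$ with $a=A_{32}$. Thus $\tilde v=v-ahx^\perp$ satisfies $\|\nabla_h\tilde v\|\lesssim\|e\|$. Since $\int_Sx^\perp=0$, Poincaré's inequality on $S$ gives
$$|m(v)-a|=|m(\tilde v)|\lesssim h^{-1}\|\nabla_{x'}\tilde v\|\lesssim\|e\|.$$
So $\|\nabla_hv\|\lesssim\|e\|+|m(v)|$, and the claim follows. ∎

Consequently there is $\kappa>0$, independent of $h$, such that every field $B$ of linear maps on $\mathbb R^{3\times3}$ with $|B|\le\kappa$ satisfies
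$$\|\mathcal D\phi\|^2\lesssim((\mathbb C+B)\mathcal D\phi,\mathcal D\phi)+m(\phi)^2\qquad(\phi\in H^1).\tag{8}$$
The last term vanishes on $V$. We give $V$ the norm $\|\mathcal D\cdot\|$.

**Lemma 3.** *For a matrix field $G\in L^2$ and a vector field $b\in L^2$, there is a unique $w\in V$ with*
$$(\mathbb C\mathcal Dw+G,\mathcal D\phi)=(b,\phi)\qquad(\phi\in V).\tag{9}$$
*The linear map $\Gamma(G,b):=\mathcal Dw$ commutes with translations in $x_1$, and*
$$\|\Gamma(G,b)\|_k\lesssim\|G\|_k+\|b\|_{k-1}\qquad(k=1,2,3).$$

*Proof.* By (8) and the Lax–Milgram lemma, $w$ exists, is unique, and satisfies $\|\mathcal Dw\|\lesssim\|G\|+\|b\|$. Uniqueness gives the commutation with translations. After mollifying, we may therefore assume that $G$, $b$ and $w$ are smooth in $x_1$.

*Axial derivatives.* The function $\partial_1^jw$ solves (9) with data $\partial_1^jG$ and $\partial_1^jb$. Test with $\partial_1^jw$ and use $|(\partial_1^jb,\partial_1^jw)|\le\|\partial_1^{j-1}b\|\,\|\mathcal D\partial_1^jw\|$ when $j\ge1$. This gives
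$$\|\mathcal D\partial_1^jw\|\lesssim\|G\|_k+\|b\|_{k-1}\qquad(0\le j\le k).\tag{10}$$

*Transverse derivatives.* Testing with $P\phi$ shows that (9) holds for every $\phi\in H^1$ if $b$ is replaced by
$$\tilde b=Pb+\frac{(G,J)}{h\|x^\perp\|^2}\,x^\perp .$$
Put $y=(x_1/h,x')$ and $U(y)=h^{-2}w(x)$. Then $\nabla_y=h\nabla_h$ and $\mathcal Dw=h\Lambda^{-1}\nabla_yU$, where $h\Lambda^{-1}=\operatorname{sym}+h\operatorname{skew}$ has norm at most $1$. The periodic function $U$ is a weak solution of
$$-\operatorname{div}_y\big(\mathbb C\nabla_yU+h\Lambda^{-1}G\big)=h^2\tilde b\qquad\text{in }\mathbb R\times S,$$
with the natural boundary condition.

Subtracting an infinitesimal rigid motion from $U$ changes neither this problem nor $\nabla_y^2U$. So (A) and (B) give, for $l\ge1$,
$$\|\nabla_y^{l+1}U\|_{L^2(\Pi)}\lesssim\|\operatorname{sym}\nabla_yU\|_{L^2(\Pi^*)}+\|G\|_{H^l(\Pi^*)}+h^2\|\tilde b\|_{H^{l-1}(\Pi^*)},$$
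with all norms taken in $y$. The same bound holds on every axial translate of $\Pi$ and $\Pi^*$. Square it, integrate over the translations in one period, and return to $x$. The Jacobian is the same on both sides, $\partial_{y_1}=h\partial_1$, and $\operatorname{sym}\nabla_yU=\operatorname{sym}\mathcal Dw$. Hence
$$\|\nabla_{x'}^l\mathcal Dw\|\lesssim\|\mathcal Dw\|+\|G\|_l+\|b\|_{l-1}.$$
Apply this to $\partial_1^jw$ for $j+l\le k$, and use (10). ∎

**Lemma 4.** *Let $B\in C^1L^\infty$ be a field of symmetric operators with $|B|,|B_t|\le\kappa$. Let $R\in W^{1,1}L^2$, $g\in L^1L^2$ and $(q_0,q_1)\in V\times H$. Then the problem*
$$\langle q_{tt},\phi\rangle+((\mathbb C+B)\mathcal Dq+R,\mathcal D\phi)=(g,\phi)\quad(\phi\in V),\qquad (q,q_t)(0)=(q_0,q_1)\tag{11}$$
*has a unique solution in $L^2V\cap W^{1,2}H$. It lies in $C^0V\cap C^1H$, and*
$$\sup_t\big(\|\mathcal Dq\|+\|q_t\|\big)\lesssim\|\mathcal Dq_0\|+\|q_1\|+\|g\|_{L^1L^2}+\|R\|_{W^{1,1}L^2}.$$

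*Proof.* The source is $Pg+\ell$, where $\ell=-(R,\mathcal D\,\cdot)\in W^{1,1}V'$. First consider sources with $Pg,\ell\in C^1H$, so that (C) applies. Insert
$$\int_0^t(\ell,q_t)=\big[\langle\ell,q\rangle\big]_0^t-\int_0^t\langle\ell_t,q\rangle$$
into the energy identity. With (8) this gives
$$\mathcal E(t)\lesssim\mathcal E(0)+\int_0^t\mathcal E+\big(\|Pg\|_{L^1H}+\|\ell\|_{W^{1,1}V'}\big)\sup_{[0,T]}\mathcal E^{1/2}.$$
Gronwall's lemma yields the estimate. Since $C^1H$ is dense in $L^1H$ and in $W^{1,1}V'$, general sources are handled by a limit in $C^0V\cap C^1H$. Uniqueness is part of (C). ∎

## 4. Proof of the theorem

Put $r=\sqrt\eta$. The only smallness condition we use is that
$$\frac{\eta+\eta^2/h}{r}=h^{\theta/2}+h^{3\theta/2-1}\tag{12}$$
and $h$ are sufficiently small. This determines $h_0$.

### 4.1. The data

Clearly $f\in C^0H^2\cap C^2L^2$. Also $f\in C^1H^1$. To see this, extend $g=f_t$ in $x'$ to $(\mathbb R/L\mathbb Z)\times\mathbb R^2$. Then $g_{tt}-\Delta g\in L^1L^2$, and $(g,g_t)\in H^1\times L^2$ at some time. Duhamel's formula gives $g\in C^0H^1$. In particular $v_k\in H^{4-k}$ for $0\le k\le4$.

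By Green's formula, the conditions $\sigma_k\nu=0$ say:

> **(∗)** Equation (6) and its first two formal time derivatives hold at $t=0$ when each $\partial_t^kv(0)$ is replaced by $v_k$.

Let $c(t)\in\mathbb R^3$ solve $c''=\bar F$, $c(0)=\bar v_0$, $c'(0)=\bar v_1$. Then $\|c''\|_{C^2}\lesssim\eta$, and constant test functions in (∗) give $c^{(k)}(0)=\bar v_k$ for $k\le4$. Subtracting $c$ from $v$ affects only the first term of (4), and by an admissible amount. So we may assume that $F$ and all $v_k$ have mean zero.

By (2), (3) and Lemma 2,
$$
\begin{gathered}
\sum_{k=0,1}\big(\|\mathcal DPv_k\|_2+|m(v_k)|\big)+\|\mathcal DPv_2\|+\|\mathcal DPv_3\|+\|Pv_4\|\lesssim\eta,\\
\|F\|_{W^{3,1}L^2}+\|F\|_{C^1H^1}+\|\partial_1F\|_{C^0H^1}+\tfrac1h\|(F,x^\perp)\|_{C^2}\lesssim\eta .
\end{gathered}\tag{13}
$$

### 4.2. A compact convex set

Define
$$\|Z\|_X=\|Z\|_{W^{1,\infty}H^2}+\|Z_{tt}\|_{L^\infty H^1}+\|Z_{ttt}\|_{L^\infty L^2}.$$
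Let $\mathcal K$ be the set of all $v=w+h\mu x^\perp$, with $w(t)\in V$ and $\mu(t)\in\mathbb R$, such that
$$\|\mathcal Dw\|_X\le r,\qquad\|\mu\|_{W^{4,\infty}}\le r,\qquad v(0)=v_0,\qquad v_t(0)=v_1 .$$
This set is convex, and by (13) it contains $v_0+tv_1$.

It is compact in $C^1([0,T];C^1(\bar\Omega))$. Indeed, $v$ and $v_t$ are bounded in $H^3$, which embeds compactly in $C^1(\bar\Omega)$, and they are uniformly Lipschitz in $t$ with values in $H^2$. So the Arzelà–Ascoli theorem applies. The defining bounds persist under weak-* limits.

For $v\in\mathcal K$ put $Z=\mathcal Dv=\mathcal Dw+\mu J$ and $B=N'(Z)$, so that $\|Z\|_X\lesssim r$. We have
$$\partial_tN(Z)=BZ_t,\qquad\partial_t^2N(Z)=BZ_{tt}+N''(Z)[Z_t,Z_t],\qquad\partial_t^3N(Z)=B\mathcal Dw_{ttt}+R,$$
where
$$R=\mu'''BJ+3N''(Z)[Z_t,Z_{tt}]+N'''(Z)[Z_t,Z_t,Z_t].$$
In three dimensions, multiplication is bounded as a map
$$H^2\times H^k\to H^k\quad(k=0,1,2),\qquad H^1\times H^1\to L^2.\tag{14}$$
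Lemma 1 and the chain rule give $\|N^{(j)}(Z)\|_2\lesssim1$ for $j\le4$. Taylor's formula then gives $\|B\|_2\lesssim r$ and $\|N(Z)\|_2\lesssim r^2$.

The derivative $R_t$ is a linear combination of
$$\mu^{(4)}BJ,\quad\mu'''B_tJ,\quad N''[Z_{tt},Z_{tt}],\quad N''[Z_t,Z_{ttt}],\quad N'''[Z_t,Z_t,Z_{tt}],\quad N^{(4)}[Z_t,Z_t,Z_t,Z_t].$$
Each of these terms, and each term of the time derivatives of $N(Z)$ above, has at least two factors of size $r$. By (14),
$$\|B\|_{W^{1,\infty}H^2}\lesssim r,\qquad\|N(Z)\|_X+\|R\|_{W^{1,\infty}L^2}\lesssim r^2=\eta.\tag{15}$$
Moreover $B\in C^1L^\infty$, because $Z$ and $Z_t$ are continuous on $[0,T]\times\bar\Omega$.

### 4.3. A map from $\mathcal K$ to itself

If $v$ solves (6), then $w_{ttt}$ solves a linear wave equation, $w$ solves a static problem with load $F-w_{tt}$, and $\mu$ obeys the balance of angular momentum. Given any $v\in\mathcal K$, we solve these three problems in that order.

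**Step 1: the wave equation.** Let $q$ solve (11) with the above $B$ and $R$, with $g=F_{ttt}$, and with $(q_0,q_1)=(Pv_3,Pv_4)$. Put
$$b=F-Pv_2-\int_0^tq\,ds .$$
Lemma 4, (13) and (15) give
$$\|\mathcal Dq\|_{C^0L^2}+\|q_t\|_{C^0L^2}+\|b\|_{C^1H^1}+\|b\|_{C^2L^2}\lesssim\eta.\tag{16}$$

**Step 2: the static problem.** Let $\hat w(t)\in V$ solve
$$(\mathbb C\mathcal D\hat w+N(Z),\mathcal D\phi)=(b,\phi)\qquad(\phi\in V).\tag{17}$$
By (∗) and uniqueness in Lemma 3, $\hat w(0)=Pv_0$ and $\hat w_t(0)=Pv_1$. Since $\Gamma$ does not depend on $t$, Lemma 3, (15) and (16) give
$$\|\mathcal D\hat w\|_{W^{1,\infty}H^2}+\|\mathcal D\hat w_{tt}\|_{L^\infty H^1}\lesssim\eta .$$
By (11), $b_{ttt}=F_{ttt}-q_{tt}$ acts on $V$ as $((\mathbb C+B)\mathcal Dq+R,\mathcal D\,\cdot)\in L^\infty V'$. We may therefore differentiate (17) three times. The terms $R$ cancel, leaving
$$\big(\mathbb C\mathcal D(\hat w_{ttt}-q)+B\mathcal D(w_{ttt}-q),\mathcal D\phi\big)=0\qquad(\phi\in V).\tag{18}$$
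Hence $\|\mathcal D(\hat w_{ttt}-q)\|\lesssim r(r+\eta)\lesssim\eta$. Altogether,
$$\|\mathcal D\hat w\|_X\lesssim\eta.\tag{19}$$

**Step 3: angular momentum.** Put $\rho=x^\perp+J(\hat w+h\mu x^\perp)$, and define $\hat\mu$ by
$$\hat\mu''=\frac{(b,\rho)}{h\,(x^\perp,\rho)},\qquad\hat\mu(0)=m(v_0),\qquad\hat\mu'(0)=m(v_1).\tag{20}$$
By (19), $\|\rho-x^\perp\|_{C^2L^2}\lesssim\eta+h$. Thus $(x^\perp,\rho)$ is bounded in $C^2$ and is at least $\frac12\|x^\perp\|^2$. Since $b-F$ takes values in $H$,
$$(b,\rho)=(F,x^\perp)+(b,\rho-x^\perp).$$
By (13) and (16), this function has $C^2$ norm $\lesssim\eta h+\eta^2$. Therefore
$$\|\hat\mu\|_{C^4}\lesssim\eta+\eta^2/h.\tag{21}$$
It matters here that $\rho$ contains the new function $\hat w$, of size $\eta$, rather than $w$, of size $r$.

By (12), (19) and (21), the function $\Phi(v):=\hat w+h\hat\mu x^\perp$ belongs to $\mathcal K$.

**Continuity of $\Phi$.** Let $v^n\to v$ in $\mathcal K$, with $h$ fixed. Then $Z^n$, $Z^n_t$ and $B^n$ converge uniformly, while $Z^n_{tt}$ and $(\mu^n)'''$ converge weakly. As $R$ is affine in $(Z_{tt},\mu''')$, we get $R^n\rightharpoonup R$ in $L^2L^2$.

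The sequence $q^n$ is bounded in $L^2V\cap W^{1,2}H$, and every weak limit point solves the same linear initial value problem as $q$. By uniqueness, $q^n\rightharpoonup q$. By (16) and the Arzelà–Ascoli theorem, $b^n\to b$ in $C^0L^2$. Now (17) and (20) give $\Phi(v^n)\to\Phi(v)$ in $C^0L^2$, and hence in the compact set $\mathcal K$.

By Schauder's theorem, $\Phi$ has a fixed point $v=w+h\mu x^\perp$.

### 4.4. The fixed point solves (6)

At the fixed point, $\hat w=w$, $\hat\mu=\mu$ and $\rho=x^\perp+Jv$. By (18) and (8), $w_{ttt}=q$.

Next we identify the initial acceleration. Testing the undifferentiated identity in (∗) with $\rho(0)$ and using (7) gives $(F(0)-v_2,\rho(0))=0$. Since $F(0)-v_2=b(0)-h\,m(v_2)x^\perp$, comparison with (20) shows that $\mu''(0)=m(v_2)$. Differentiate (17) twice at $t=0$ and subtract the corresponding identity in (∗). This leaves
$$\big((\mathbb C+B(0))\mathcal D(w_{tt}(0)-Pv_2),\mathcal D\phi\big)=0\qquad(\phi\in V).$$
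By (8), $w_{tt}(0)=Pv_2$. Therefore
$$b=F-w_{tt}.$$

Now (6) holds for three kinds of test function:

- for $\phi\in V$, by (17);
- for constant $\phi$, because $F$ and $v$ have mean zero;
- for $\phi=\rho(t)$, because the left side vanishes by (7) and the right side by (20).

Since $(x^\perp,\rho)\ne0$, these functions span $H^1$. So $v$ solves (6).

### 4.5. Regularity and the estimates

We still need continuity in time of the top derivatives, and one more space derivative. Both follow from the fact that $\mathcal Dw$ is a fixed point of
$$\Psi(Y)=\Gamma(N(Y+\mu J),b),$$
where $\mu$ and $b$ are now frozen. Consider the spaces
$$\mathcal Y_0=C^0H^2,\qquad\mathcal Y_1=C^1H^2\cap C^2H^1,\qquad\mathcal Y_2=C^0H^3 .$$
The first two have their usual norms. The third has the norm
$$\sup_t\big(\|Y\|_2+\|\partial_1Y\|_2+\lambda\|Y\|_3\big),$$
where $\lambda\in(0,1]$ is chosen below. The weight is needed because $f$ has no uniform bound in $H^2$. No constant below depends on $\lambda$.

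By (14) and the Leibniz and chain rules, multiplication is bounded in each $\mathcal Y_j$, and $\|N''(Y)\|_{\mathcal Y_j}\lesssim1$ when $\|Y\|_{\mathcal Y_j}\lesssim r$. By Taylor's formula, $N$ has Lipschitz constant $\lesssim r$ on such a ball. By Lemma 3, $\Gamma(\cdot,0)$ is bounded on each $\mathcal Y_j$. Suppose that
$$\Gamma(0,b)\in\mathcal Y_j,\qquad\|\Gamma(0,b)\|_{\mathcal Y_j}\lesssim\eta.\tag{22}$$
Then $\Psi$ is a contraction of the closed $r$-ball of $\mathcal Y_j$, and its values have norm $\lesssim r^2+\eta\lesssim\eta$.

For $j=0$, (22) follows from (16) and Lemma 3. So $\mathcal Dw$ is the only fixed point in the $r$-ball of $\mathcal Y_0$. That ball contains the $r$-balls of $\mathcal Y_1$ and $\mathcal Y_2$. By Banach's theorem, (22) therefore implies that $\mathcal Dw\in\mathcal Y_j$, with norm $\lesssim\eta$.

For $j=1$, (22) again follows from (16) and Lemma 3. Hence $w_{tt}\in C^0H^2$, with norm $\lesssim\eta$. So $b=F-w_{tt}\in C^0H^2$, and $\|\partial_1b\|_{C^0H^1}\lesssim\eta$ by (13). Choose $\lambda$ with $\lambda\|b\|_{C^0H^2}\le\eta$. Then Lemma 3 gives (22) for $j=2$.

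We have shown that $w\in C^0H^4\cap C^1H^3\cap C^2H^2$. Also $w_{ttt}=q\in C^0H^1\cap C^1L^2$ and $\mu\in C^4$. Thus $u=hv$ lies in $\bigcap_{k=0}^4C^kH^{4-k}$ and solves (1).

The bounds for $\mathcal Dw$ in $X$ and in $\mathcal Y_2$ give
$$\|\partial_{t,x}^\beta\partial_z^\alpha\mathcal Dw\|\lesssim\eta\qquad(|\alpha|\le1,\ |\beta|\le2).$$
Since $\frac1h\varepsilon_h(u)=h\operatorname{sym}\mathcal Dw$, this bounds the second term of (4). The pointwise inequality in Lemma 2 then bounds the third. The first is bounded by (13), (16) and (21), because $u_{tt}=h(F-b)+h^2\mu''x^\perp$.

Finally, $\frac1h(u,x^\perp)=h\|x^\perp\|^2\mu$, and $x_1$-derivatives are orthogonal to $x^\perp$ by periodicity. So (21) gives (5).

### 4.6. Uniqueness

Let $h\tilde v$ be another solution in the same class, and put $\delta=v-\tilde v$. Let $[0,t_0]$ be the largest initial interval on which $\delta$ and $\delta_t$ vanish, and suppose that $t_0<T$. By continuity, $|\mathcal D\tilde v|\lesssim r$ near $t_0$. There
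$$(\delta_{tt},\phi)+((\mathbb C+A)\mathcal D\delta,\mathcal D\phi)=0\quad(\phi\in H^1),\qquad A=\int_0^1N'(\mathcal D\tilde v+s\mathcal D\delta)\,ds,$$
where $A$ is symmetric, $|A|\le\kappa$, and $A_t$ is bounded. By (8), the energy
$$\mathcal E=\|\delta_t\|^2+((\mathbb C+A)\mathcal D\delta,\mathcal D\delta)+2m(\delta)^2$$
controls $\|\delta_t\|^2+\|\mathcal D\delta\|^2+m(\delta)^2$. Testing with $\delta_t$ gives
$$\mathcal E'=(A_t\mathcal D\delta,\mathcal D\delta)+4m(\delta)m(\delta_t)\le C(h,v,\tilde v)\,\mathcal E .$$
Since $\mathcal E(t_0)=0$, Gronwall's lemma shows that $\delta$ vanishes beyond $t_0$. This contradiction completes the proof. ∎
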